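\documentclass[10pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Contractive Actions and Isometric Actions of\\ Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There are two standard ways to say that a compact quantum group acts isometrically on a compact metric space. Li, and Quaegebeur and Sabbe, ask that every state contract the Lipschitz seminorm. Goswami asks for an identity involving the distance function and the antipode. We prove that the two conditions are equivalent. This answers a question of Goswami, and proves Chirvasitu's conjecture that both are equivalent to all the intermediate Wasserstein conditions. More generally, a single tracial state that does not increase distances on average lives on a closed quantum subgroup that acts isometrically. We also show that a compact quantum group acting faithfully and contractively on a compact non-branching geodesic space is an ordinary group of isometries. This applies to Alexandrov spaces and to $\mathrm{RCD}(K,N)$ spaces with $N<\infty$.
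\end{abstract}

\tableofcontents

\section{Introduction}

In \cite[Section 6]{Rie}, Rieffel proposed studying quantum isometry groups of compact quantum metric spaces. Banica constructed them for finite metric spaces \cite{Ban}. For an action $\alpha$ of a compact quantum group $\G$ on a general compact metric space $(X,d)$, two definitions of isometry emerged. Li \cite[Definition 8.8]{Li} and Quaegebeur and Sabbe \cite{QS} require the inequality
\[
L\big((\id\otimes\varphi)\alpha(f)\big)\leq L(f)\quad\text{for every state }\varphi,
\]
where $L$ is the Lipschitz seminorm. This makes sense for any of Rieffel's quantum metric spaces. Goswami \cite{Gos15} requires the identity
\[
\alpha(d_z)(x)=S\big(\alpha(d_x)(z)\big),\qquad x,z\in X,
\]
where $S$ is the antipode and $d_z=d(\cdot,z)$. This is the quantum form of $d(gx,z)=d(x,g^{-1}z)$, and it is the hypothesis of the existence and rigidity theorems in \cite{Gos15,Chi16,CG,Chi21}. We reserve the word \emph{isometric} for Goswami's condition.

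The two conditions agree for finite spaces \cite{QS}, and Goswami asked whether they agree in general \cite[Section 3]{Gos15}. Chirvasitu \cite{Chi15} proved that the identity implies the inequality. He also placed between them a tower of conditions, requiring every state to contract the $p$-Wasserstein distance $W_p$, and conjectured that all are equivalent. To our knowledge the conjecture has remained open. We prove it.

\medskip
\noindent{\bf Theorem \ref{conjecture}.} {\it Let $\alpha:C(X)\to C(X)\otimes A$ be a faithful action of a compact quantum group $\G$ on a compact metric space, where $A$ is any of the $C^*$-algebras of $\G$, and let $1\leq p\leq\infty$. The following are equivalent:
\begin{enumerate}
\item the action is isometric;
\item every state on $A$ contracts $W_p$;
\item every state on $C_r(\G)$ contracts the Lipschitz seminorm.
\end{enumerate}}

For a group, one applies the inequality to $g$ and to $g^{-1}$. That argument has no direct quantum analogue, because $\G$ need not act on $X\times X$. The substitute is that its \emph{tracial} states do act on $X\times X$, by Markov operators $Q_\tau$. We combine this with the method of Anderson-Sackaney \cite{AS}, who studies a tracial state $\tau$ by averaging its convolution powers. The averages converge to the Haar state of a Kac type closed quantum subgroup $\HH_\tau$, and $\tau$ lives on $\HH_\tau$. We show that the inequality $Q_\tau d\leq d$ is an equality that survives this averaging, and that for a Haar state it is Goswami's identity.

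\medskip
\noindent{\bf Theorem \ref{onetrace}.} {\it Let $\G$ act faithfully on $(X,d)$, and let $\tau$ be a tracial state on $C_u(\G)$ with GNS representation $\pi_\tau$. The following are equivalent:
\begin{enumerate}
\item every state on $\pi_\tau(C_u(\G))$ contracts the Lipschitz seminorm;
\item $Q_\tau d\leq d$;
\item $\HH_\tau$ acts isometrically.
\end{enumerate}}

The new implication in Theorem \ref{conjecture} is the case where $\tau$ is the Haar state. For other traces we get more: for instance, isometry can be tested in a single inner faithful matrix model.

The operators $Q_\tau$ also yield a rigidity theorem. Chirvasitu \cite{Chi16} showed that faithful isometric actions on negatively curved closed connected Riemannian manifolds are classical. Chirvasitu and Goswami \cite{CG} extended this to all compact connected Riemannian manifolds, using Goswami's theorem on smooth actions \cite{Gos20}. The following result needs no manifold structure and assumes only the inequality.

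\medskip
\noindent{\bf Theorem \ref{rigidity}.} {\it Let $\G$ act faithfully on a compact non-branching geodesic space $(X,d)$. If every state on $C_r(\G)$ contracts the Lipschitz seminorm, then $\G$ is a closed subgroup of the isometry group of $(X,d)$.}

\medskip
Some ingredients have precedents. For finite $X$, the operator $Q_h$ of the Haar state averages over the quantum orbitals of \cite{LMR}. Turning an inequality into an equality by means of an invariant measure is a standard mass transport argument. Deducing commutation from the uniqueness of a third point goes back to \cite{Chi16} and, for graphs, to Schmidt \cite{Sch}.

Section 2 collects the background on traces, actions and the notions of isometry. In Section 3 we construct $Q_\tau$, prove the two equivalence theorems, and then treat non-branching spaces.

\section{Basics of Quantum Group Actions}

\subsection{Compact Quantum Groups and Tracial States}

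We refer to \cite{NT} for compact quantum groups (CQGs). Throughout, $\G$ is compact, so it is the object denoted $\widehat{\G}$ in \cite{AS}. Its Hopf $*$-algebra is $\Pol(\G)$, with coproduct $\Delta$, counit $\epsilon$, antipode $S$ and Haar state $h$. A {\bf $C^*$-algebra of $\G$} is a completion $A$ of $\Pol(\G)$ to which $\Delta$ extends. There are canonical quotient maps $C_u(\G)\to A\to C_r(\G)$, which are injective on $\Pol(\G)$, and $h$ is faithful on $C_r(\G)$. We regard states on $A$ as states on $C_u(\G)$.

We say $\G$ is {\bf Kac type} if $h$ is tracial, or equivalently $S^2=\id$. In that case $S$ extends to a $*$-antiautomorphism of $C_u(\G)$ and of $C_r(\G)$. A {\bf closed quantum subgroup} $\HH$ is given by a surjective $*$-homomorphism $\pi_\HH:C_u(\G)\to C_u(\HH)$ that intertwines the coproducts, and hence the antipodes.

The convolution $\tau*\tau'=(\tau\otimes\tau')\Delta$ of two tracial states is tracial. We will use the following result.

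\begin{prop}[{\cite[Remark 3.6 and Lemma 3.14]{AS}}]\label{averaging}
Let $\tau$ be a tracial state on $C_u(\G)$. There is a Kac type closed quantum subgroup $\HH_\tau$ such that the means $\frac1n\sum_{k=1}^n\tau^{*k}$ converge weak$^*$ to $h_{\HH_\tau}\circ\pi_{\HH_\tau}$, and $\tau$ factors through $\pi_{\HH_\tau}$.
\end{prop}

In \cite{AS} this is stated for a cluster point. The means converge by the mean ergodic theorem, applied in each finite dimensional representation of $\G$. The proof in \cite{AS} relies on the description of Haar idempotents in \cite{SS} and on an argument of Vaes. Note that $\HH_h=\G$ when $\G$ is Kac type.

\subsection{Actions on Compact Spaces}

Let $(X,d)$ be a compact metric space and $A$ a $C^*$-algebra of $\G$.

\begin{defn}
An {\bf action} of $\G$ on $X$ is a unital $*$-homomorphism $\alpha:C(X)\to C(X)\otimes A=C(X,A)$ such that $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$ and $\alpha(C(X))(1\otimes A)$ has dense span. We write $\alpha_x(f)=\alpha(f)(x)$. The action is {\bf faithful} if the elements $\alpha_x(f)$ generate $A$.
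\end{defn}

From now on we fix a faithful action. Then $\G$ is Kac type \cite[Theorem 3.16]{Hua16}. By a theorem of Podle\'s (\cite[Theorem 1.5]{Pod}, see also \cite{DC}), there is a dense unital $*$-subalgebra $\cA\subseteq C(X)$ with $\alpha(\cA)\subseteq\cA\otimes_{\rm alg}\Pol(\G)$ and $(\id\otimes\epsilon)\alpha=\id$ on $\cA$. It is the union of its finite dimensional subcomodules.

Choose a probability measure $\nu$ on $X$ with full support and set $\mu=(\nu\otimes h)\alpha$. This probability measure is {\bf invariant}:
\begin{equation}\label{inv}
\int\alpha_x(f)\,d\mu(x)=\mu(f)1,\qquad f\in C(X).
\end{equation}
The next lemma lets us ignore the choice of $A$. Its first part adapts \cite[Proposition 3.10]{Chi15} to actions not known to be isometric.

\begin{lem}\label{setup}
\begin{enumerate}
\item The measure $\mu$ has full support.
\item The map $\alpha|_\cA$ extends to an action with values in $C(X,C_u(\G))$, which we again denote by $\alpha$. If $C_u(\G)\subseteq B(\cH)$ unitally, then $U(f\otimes\xi)(x)=\alpha_x(f)\xi$ defines a unitary on $L^2(X,\mu)\otimes\cH$, and $\alpha(f)=U(f\otimes1)U^*$.
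\item For $f,g\in C(X)$ we have, in $C_u(\G)$,
\begin{equation}\label{transpose}
\int g(x)\,\alpha_x(f)\,d\mu(x)=\int f(z)\,S(\alpha_z(g))\,d\mu(z).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha^r$ be the composition of $\alpha$ with the quotient map onto $C(X,C_r(\G))$. It is injective on $\cA$ by the counit identity, and $\nu\otimes h$ is faithful on $C(X,C_r(\G))$. So $\mu$ is faithful on $\cA$.

Let $V\subseteq\cA$ be a finite dimensional subcomodule closed under complex conjugation; every finite subset of $\cA$ lies in such a $V$. Choose a basis $(f_j)$ of $V$ consisting of real functions and orthonormal in $L^2(\mu)$. Write $\alpha(f_j)=\sum_if_i\otimes u_{ij}$. The $u_{ij}$ are self-adjoint, and \eqref{inv} gives $u^*u=1$. The matrix $u$ has inverse $[S(u_{ij})]$, so $u$ is unitary and $S(u_{ij})=u_{ji}$.

1. Put $c^V(x,z)=\sum_j(f_j(x)-f_j(z))^2$. Since $uu^*=1$, the function $\sum_jf_j^2$ is fixed by $\alpha$. Therefore
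\[
\alpha_x(c^V(\cdot,z))=\sum_j\big(f_j(x)^2+f_j(z)^2\big)1-2\sum_{i,j}f_i(x)f_j(z)u_{ij}=S\big(\alpha_z(c^V(\cdot,x))\big).
\]
Take countably many such $V$ that together separate the points of $X$, and add the $c^V$ with small positive weights. We get a continuous function $c\geq0$ that vanishes exactly on the diagonal and satisfies $\alpha^r_x(c(\cdot,z))=S(\alpha^r_z(c(\cdot,x)))$.

The kernel of $\alpha_x^r$ consists of the functions vanishing on some non-empty closed set $O_x$. We have $z\in O_x$ exactly when $\alpha^r_x(c(\cdot,z))$ is not invertible. Hence $z\in O_x$ if and only if $x\in O_z$, and so the sets $O_x$ cover $X$. If $f\geq0$ and $\mu(f)=0$, then $\alpha^r(f)=0$, so $f$ vanishes on every $O_x$ and $f=0$.

2. Define $U$ first for $f\in\cA$. On each $V\otimes\cH$ it is the unitary $u$, so it extends to a unitary on $L^2(X,\mu)\otimes\cH$. Multiplicativity of $\alpha$ gives $\alpha(f)=U(f\otimes1)U^*$ for $f\in\cA$. By part 1, the norm of $\alpha(f)$ in $C(X,C_u(\G))$ is then $\|f\|_\infty$. The claims follow by continuity.

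3. For $g=f_i$ and $f=f_j$ the two sides are $u_{ij}$ and $S(u_{ji})$. The general case follows by linearity and density.
\end{proof}

From now on $\alpha$ takes values in $C(X,C_u(\G))$. The original action is a quotient of it, and \eqref{inv} still holds. For a closed quantum subgroup $\HH$, the map $(\id\otimes\pi_\HH)\alpha$ is a faithful action of $\HH$.

\subsection{Isometric Actions and Contractive States}

Define a continuous function $\delta$ on $X\times X$, with self-adjoint values in $C_u(\G)$, by
\[
\delta(x,z)=\alpha_x(d_z)-S(\alpha_z(d_x)).
\]

\begin{defn}[\cite{Gos15}]
The action is {\bf isometric} if every $\delta(x,z)$ has image zero in $C_r(\G)$.
\end{defn}

For probability measures $\nu_1,\nu_2$ on $X$, the Wasserstein distance $W_p(\nu_1,\nu_2)$ is the infimum of $\|d\|_{L^p(m)}$ over all couplings $m$ of $\nu_1$ and $\nu_2$. For a state $\varphi$ on $C_u(\G)$, we view $\varphi\circ\alpha_x$ as a probability measure on $X$.

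\begin{defn}[\cite{Chi15}]
A state $\varphi$ is {\bf $p$-contractive}, where $1\leq p\leq\infty$, if
\[
W_p(\varphi\circ\alpha_x,\varphi\circ\alpha_y)\leq d(x,y),\qquad x,y\in X.
\]
\end{defn}

By convexity of transport costs, this is the same as contracting $W_p$ on all probability measures. A $p$-contractive state is $p'$-contractive for $p'\leq p$. By Kantorovich--Rubinstein duality, $\varphi$ is $1$-contractive if and only if $L((\id\otimes\varphi)\alpha(f))\leq L(f)$ for all real Lipschitz functions $f$. See \cite{Vil} for these facts.

Given a representation $\pi$ of $C_u(\G)$, let $e_x$ denote the spectral measure of $\pi\circ\alpha_x$. It is a projection valued measure on $X$ with values in $\pi(C_u(\G))''$.

\section{Traces and Distances}

\subsection{The Coupling Defined by a Trace}

Let $\tau$ be a tracial state on $C_u(\G)$. Put $N=\pi_\tau(C_u(\G))''$ and write $\tau$ also for its trace. In this subsection $e_x$ refers to $\pi_\tau$.

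Left and right multiplication on $L^2(N,\tau)$ commute. So for $x,y\in X$ there is a spectral measure $\rho_{x,y}$ on $X\times X$ with
\[
\rho_{x,y}(E\times F)\,\xi=e_x(E)\,\xi\,e_y(F).
\]
The probability measure $m_{x,y}=\langle\rho_{x,y}(\cdot)1,1\rangle$ satisfies
\[
m_{x,y}(E\times F)=\tau(e_x(E)e_y(F))=\|e_x(E)e_y(F)\|_2^2.
\]
For $k\in C(X\times X)$, set $Q_\tau k(x,y)=\int k\,dm_{x,y}$. Thus
\[
Q_\tau(f\otimes g)(x,y)=\tau(\alpha_x(f)\alpha_y(g)),
\]
and $Q_\tau$ is a positive unital operator on $C(X\times X)$. Traciality is what makes it positive. Double integrals below are taken with respect to $\mu\otimes\mu$.

\begin{lem}\label{markov}
\begin{enumerate}
\item $\iint Q_\tau k=\iint k$ for all $k\in C(X\times X)$.
\item $Q_{\tau*\tau'}=Q_\tau Q_{\tau'}$ for all tracial states $\tau,\tau'$.
\item The map $\tau\mapsto Q_\tau k(x,y)$ is affine and weak$^*$ continuous on the tracial states.
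\end{enumerate}
\end{lem}

\begin{proof}
The operators are contractions, so it suffices to take $k=f\otimes g$ with $f,g\in\cA$. Then 3 is clear and 1 follows from \eqref{inv}. For 2, write $\alpha(f)=\sum_if_i\otimes a_i$ and $\alpha(g)=\sum_jg_j\otimes b_j$. Then $\Delta(\alpha_x(f))=\sum_i\alpha_x(f_i)\otimes a_i$, and likewise for $g$. Hence
\[
Q_{\tau*\tau'}(f\otimes g)=\sum_{i,j}\tau'(a_ib_j)\,Q_\tau(f_i\otimes g_j)=Q_\tau Q_{\tau'}(f\otimes g).\qedhere
\]
\end{proof}

The operator $Q_\tau$ measures exactly how far Goswami's identity is from holding.

\begin{lem}\label{defect}
We have $\displaystyle\iint\tau(\delta(x,z)^2)=2\iint d\cdot(d-Q_\tau d)$.
\end{lem}

\begin{proof}
For $k,l\in C(X\times X)$, put $a_k(x,z)=\alpha_x(k(\cdot,z))$ and $b_l(x,z)=S(\alpha_z(l(x,\cdot)))$. We claim that
\begin{equation}\label{cross}
\iint\tau(a_kb_l)=\iint l\cdot Q_\tau k.
\end{equation}
Both sides are bounded and bilinear, so let $k=f\otimes g$ and $l=f'\otimes g'$. The left side is
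\[
\tau\Big(\int f'(x)\,\alpha_x(f)\,d\mu(x)\int g(z)\,S(\alpha_z(g'))\,d\mu(z)\Big).
\]
By \eqref{transpose}, the second integral equals $\int g'(y)\alpha_y(g)\,d\mu(y)$. This gives \eqref{cross}.

Now $\delta=a_d-b_d$. We have $a_d^2=a_{d^2}$ and $b_d^2=b_{d^2}$, so \eqref{inv} gives $\iint\tau(a_d^2)=\iint\tau(b_d^2)=\iint d^2$. Expand $\delta^2$ and use \eqref{cross} for the two cross terms.
\end{proof}

A bound on $W_1(\tau\circ\alpha_x,\tau\circ\alpha_y)$ says nothing about the particular coupling $m_{x,y}$, which need not be optimal. To estimate its cost we cut $\tau$ into pieces, on each of which $x$ is sent to nearly a single point.

\begin{lem}\label{cost}
Let $C\geq1$. Suppose $L((\id\otimes\varphi)\alpha(f))\leq C\,L(f)$ for every state $\varphi$ on $\pi_\tau(C_u(\G))$ and every real Lipschitz function $f$. Then $Q_\tau d\leq Cd$.
\end{lem}

\begin{proof}
We omit $\pi_\tau$ from the notation. Fix $x,y\in X$. Since $L(d_z)\leq1$, the hypothesis gives
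\[
\alpha_y(d_z)\leq\alpha_x(d_z)+Cd(x,y)1\quad\text{in }N,\qquad z\in X.
\]
Let $\varepsilon>0$. Partition $X$ into non-empty Borel sets $E_1,\dots,E_n$ of diameter at most $\varepsilon$. Choose $z_i\in E_i$ and put $p_i=e_x(E_i)$. For $z\in E_i$ we have $d(z,w)\leq\varepsilon+d_{z_i}(w)$. The functionals $\tau(p_i\,\cdot\,)$ are positive, so
\[
Q_\tau d(x,y)\leq\varepsilon+\sum_i\tau\big(p_i\,\alpha_y(d_{z_i})\big)\leq\varepsilon+\sum_i\tau\big(p_i\,\alpha_x(d_{z_i})\big)+Cd(x,y).
\]
Since $d_{z_i}\leq\varepsilon$ on $E_i$, the last sum is at most $\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Isometric Actions are Contractive}

For states on $C_r(\G)$, part 3 of the next proposition is Chirvasitu's theorem \cite[Theorem 3.1]{Chi15}. We need it for all states on $C_u(\G)$, and we also need part 2, so we include a proof.

\begin{prop}\label{isometric}
Suppose the action is isometric.
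\begin{enumerate}
\item $\delta(x,z)=0$ in $C_u(\G)$ for all $x,z\in X$.
\item Let $x,y\in X$, let $E\subseteq X$ be closed, and put
\[
E[r]=\{w\in X: d(z,w)=r\text{ for some }z\in E\}.
\]
In every representation of $C_u(\G)$ we have $e_x(E)\leq e_y(E[d(x,y)])$.
\item Every state on $C_u(\G)$ is $\infty$-contractive.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $D$ be the integral operator with kernel $d$, and let $f,g\in\cA$. By \eqref{transpose},
\begin{align*}
\iint g(x)f(z)\,\delta(x,z)&=\int g(x)\,\alpha_x(Df)\,d\mu(x)-\int f(z)\,S(\alpha_z(Dg))\,d\mu(z)\\
&=\int Df(z)\,S(\alpha_z(g))\,d\mu(z)-\int Dg(x)\,\alpha_x(f)\,d\mu(x).
\end{align*}
The last line lies in $\Pol(\G)$. Its image in $C_r(\G)$ is zero, so it is zero. Since $\cA$ is dense and $\mu$ has full support, $\delta=0$.

2. Let $\psi$ be a continuous real function, and let $K$ be the integral operator with kernel $k=\psi\circ d$. By part 1 and functional calculus, $\alpha_x(k(\cdot,z))=S(\alpha_z(k(\cdot,x)))$. Together with \eqref{transpose}, this gives
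\[
\alpha_x(Kf)=\int k(x,y)\,\alpha_y(f)\,d\mu(y),\qquad f\in C(X).
\]
So $K\otimes1$ commutes with $U$.

Put $r=d(x,y)$, and let $F$ be a closed set disjoint from $E[r]$. Choose $f,g\in C(X)$, equal to $1$ on $E$ and $F$ respectively, such that $r\notin d(\supp f\times\supp g)$. Choose $\psi$ with $\psi(r)=1$ and $\psi=0$ on $d(\supp f\times\supp g)$. Then $fKg=0$, and conjugation by $U$ gives $\alpha(f)(K\otimes1)\alpha(g)=0$. This is an integral operator with continuous kernel
\[
(x',y')\mapsto k(x',y')\,\alpha_{x'}(f)\,\alpha_{y'}(g).
\]
The kernel must vanish, so $\alpha_x(f)\alpha_y(g)=0$ and hence $e_x(E)e_y(F)=0$. The complement of the closed set $E[r]$ is a countable increasing union of such sets $F$, and the claim follows.

3. Apply part 2 in the GNS representation of a state $\varphi$. For all closed $E$ we get $(\varphi\circ\alpha_x)(E)\leq(\varphi\circ\alpha_y)(E[r])$. By Strassen's theorem \cite[Theorem 11]{Str}, these inequalities imply that the two measures have a coupling supported on the closed set $\{(z,w):d(z,w)=r\}$.
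\end{proof}

\subsection{Contractive Actions are Isometric}

\begin{thm}\label{onetrace}
Let $\G$ act faithfully on $(X,d)$, and let $\tau$ be a tracial state on $C_u(\G)$. The following are equivalent:
\begin{enumerate}
\item every state on $\pi_\tau(C_u(\G))$ is $1$-contractive;
\item $Q_\tau d\leq d$;
\item $\HH_\tau$ acts isometrically.
\end{enumerate}
\end{thm}

\begin{proof}
1 $\Rightarrow$ 2. This is Lemma \ref{cost} with $C=1$.

2 $\Rightarrow$ 3. The continuous function $d-Q_\tau d$ is non-negative, and its integral is zero by Lemma \ref{markov}. As $\mu$ has full support, $Q_\tau d=d$. By Lemma \ref{markov} again, $Q_{\tau^{*k}}d=d$ for all $k$, and the equality passes to the limit of the Ces\`aro means. By Proposition \ref{averaging}, this limit is the tracial state $\omega=h_{\HH_\tau}\circ\pi_{\HH_\tau}$. Thus $Q_\omega d=d$.

Lemma \ref{defect}, applied to $\omega$, gives $\omega(\delta(x,z)^2)=0$ for almost all $(x,z)$, and hence for all $(x,z)$ by continuity. Since $h_{\HH_\tau}$ is faithful on $C_r(\HH_\tau)$, the image of $\delta(x,z)$ in $C_r(\HH_\tau)$ is zero. As $\pi_{\HH_\tau}$ intertwines the antipodes, this says that $\HH_\tau$ acts isometrically.

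3 $\Rightarrow$ 1. By Proposition \ref{averaging}, $\tau$ factors through the surjection $\pi_{\HH_\tau}$, and therefore so does $\pi_\tau$. Apply Proposition \ref{isometric} to $\HH_\tau$.
\end{proof}

We can now prove Chirvasitu's conjecture.

\begin{thm}\label{conjecture}
Let $\G$ act faithfully on a compact metric space $(X,d)$. Let $A$ be any $C^*$-algebra of $\G$, and let $1\leq p\leq\infty$. The following are equivalent:
\begin{enumerate}
\item the action is isometric;
\item every state on $A$ is $p$-contractive;
\item every state on $C_r(\G)$ is $1$-contractive.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{isometric} gives 1 $\Rightarrow$ 2. Since $C_r(\G)$ is a quotient of $A$, we have 2 $\Rightarrow$ 3. For 3 $\Rightarrow$ 1, apply Theorem \ref{onetrace} to $\tau=h$, for which $\pi_h(C_u(\G))=C_r(\G)$ and $\HH_h=\G$.
\end{proof}

In particular, the existence and rigidity theorems of \cite{Gos15,Chi16,CG,Chi21} hold for the definition of Li, Quaegebeur and Sabbe. The equivalence is also stable.

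\begin{cor}\label{stability}
Let $C\geq1$, and suppose $L((\id\otimes\varphi)\alpha(f))\leq C\,L(f)$ for all states $\varphi$ on $C_r(\G)$ and all real Lipschitz functions $f$. Then
\[
\iint h(\delta(x,z)^2)\leq2(1-C^{-1})\diam(X)^2.
\]
\end{cor}

\begin{proof}
By Lemmas \ref{cost} and \ref{markov}, the function $d-C^{-1}Q_hd$ is non-negative and has integral $(1-C^{-1})\iint d$. It dominates $d-Q_hd$. Now use Lemma \ref{defect} and $d\leq\diam(X)$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Let $\pi:C_u(\G)\to M_n(\mathbb{C})$ be an inner faithful representation, meaning that it factors through no proper closed quantum subgroup. For $\tau=\mathrm{tr}\circ\pi$, Proposition \ref{averaging} gives $\HH_\tau=\G$. So the action is isometric as soon as the states of this one matrix model are $1$-contractive. This does not follow just by convolving those states, since the states on $M_n(\mathbb{C})^{\otimes k}$ are not all mixtures of product states.
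\item In Theorem \ref{onetrace} it is not enough for $\tau$ itself to be $1$-contractive. The Haar state of a compact group acting transitively is $1$-contractive for every metric.
\end{enumerate}
\end{rem}

\subsection{Non-Branching Spaces}

A geodesic space is {\bf non-branching} if two unit speed minimizing geodesics $[0,\ell]\to X$ that agree on a non-trivial initial interval are equal. By concatenating geodesics, we see that such a space has the following property:
\begin{equation}\label{nb}
a\neq b,\quad d(b,c)=d(b,c'),\quad d(a,c)=d(a,c')=d(a,b)+d(b,c)\quad\Longrightarrow\quad c=c'.
\end{equation}
Examples include closed connected Riemannian manifolds, Alexandrov spaces with curvature bounded below \cite{BBI}, $\mathrm{RCD}(K,N)$ spaces with $N<\infty$ \cite{Deng}, and convex subsets of strictly convex Banach spaces.

\begin{thm}\label{rigidity}
Let $\G$ act faithfully on a compact non-branching geodesic space $(X,d)$. If every state on $C_r(\G)$ is $1$-contractive, then $\G$ is a closed subgroup of the isometry group of $(X,d)$.
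\end{thm}

\begin{proof}
The action is isometric by Theorem \ref{conjecture}. We use the notation of Section 3.1 with $\tau=h$, and regard $\alpha_x(f)$ as an element of $C_r(\G)\subseteq N\subseteq L^2(N,h)$.

Let $\gamma:[0,\ell]\to X$ be a unit speed minimizing geodesic and let $0<s<t<\ell$. Put $x=\gamma(0)$, $y=\gamma(s)$ and $x'=\gamma(t)$. We will show that the ranges of $\alpha_x$ and $\alpha_y$ commute. Write $\rho=\rho_{x,x'}$, $m=m_{x,x'}$ and $\Sigma=\supp m$.

\smallskip
\emph{Step 1: third points.} Let $(z,v)\in\Sigma$, $p\in X$ and $\varepsilon>0$. Let $B_\varepsilon(z)$ and $B_\varepsilon(v)$ be the closed balls of radius $\varepsilon$, and put
\[
Z_\varepsilon=B_\varepsilon(z)[d(x,p)]\ \cap\ B_\varepsilon(v)[d(x',p)].
\]
By part 2 of Proposition \ref{isometric},
\begin{equation}\label{third}
e_x(B_\varepsilon(z))\;e_p(X\setminus Z_\varepsilon)\;e_{x'}(B_\varepsilon(v))=0.
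\end{equation}
On the other hand, $e_x(B_\varepsilon(z))e_{x'}(B_\varepsilon(v))\neq0$ because $(z,v)\in\Sigma$. So the compact sets $Z_\varepsilon$ are non-empty. As $\varepsilon\to0$ they decrease to
\[
Z_0=\{w\in X: d(z,w)=d(x,p),\ d(v,w)=d(x',p)\},
\]
which is therefore non-empty.

Taking $p=x$ shows that $d(z,v)=t$. Taking $p=\gamma(\ell)$ gives a point $v'$ with $d(z,v')=\ell$ and $d(v,v')=\ell-t$. Taking $p=y$ gives a point $w$ with $d(z,w)=s$ and $d(v,w)=t-s$. Any such $w$ satisfies $d(v',w)=\ell-s$ by the triangle inequality. So $w$ is unique, by \eqref{nb} with $a=v'$ and $b=v$. Call it $\theta(z,v)$.

The map $\theta:\Sigma\to X$ has closed graph, so it is continuous. By \eqref{nb} with $a=v$ and $b=\theta(z,v)$, the map $(z,v)\mapsto(\theta(z,v),v)$ is injective on $\Sigma$.

\smallskip
\emph{Step 2: recovering $\alpha_y$.} Let $J:L^2(\Sigma,m)\to L^2(N,h)$ be the isometry given on bounded functions by $J(G)=(\int G\,d\rho)1$. For $f\in C(X)$, it turns multiplication by $f\otimes1$ into left multiplication by $\alpha_x(f)$. It turns multiplication by $1\otimes f$ into right multiplication by $\alpha_{x'}(f)$. We claim that
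\begin{equation}\label{recover}
\alpha_y(g)=J(g\circ\theta),\qquad g\in C(X).
\end{equation}

Let $F\subseteq X$ be open and $(z,v)\in\theta^{-1}(F)$. For $p=y$ we have $Z_0=\{\theta(z,v)\}$, so $Z_\varepsilon\subseteq F$ for small $\varepsilon$. By \eqref{third}, the projection $\rho(B_\varepsilon(z)\times B_\varepsilon(v))$ annihilates the vector $e_y(X\setminus F)$. Countably many of these neighbourhoods cover $\theta^{-1}(F)$, so $\rho(\theta^{-1}(F))$ annihilates that vector too. Hence
\[
\rho(\theta^{-1}(F))\,e_y(F)=\rho(\theta^{-1}(F))\,1=J(1_F\circ\theta).
\]
Taking norms gives $m(\theta^{-1}(F))\leq h(e_y(F))$ for all open $F$, and then for all Borel $F$ by outer regularity. Both sides are probability measures, so they are equal. The projection $\rho(\theta^{-1}(F))$ thus preserves the norm of $e_y(F)$, and so fixes it. We conclude that $e_y(F)=J(1_F\circ\theta)$ for open $F$. Every continuous function is a uniform limit of linear combinations of such $1_F$, and \eqref{recover} follows.

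\smallskip
\emph{Step 3: commutation.} Fix $g\in C(X)$. We claim that
\begin{equation}\label{leftmult}
\alpha_y(g)\,J(G)=J((g\circ\theta)\,G),\qquad G\in C(\Sigma).
\end{equation}
If $G=(g'\circ\theta)(1\otimes f')$ with $f',g'\in C(X)$, then by \eqref{recover} both sides equal $\alpha_y(gg')\alpha_{x'}(f')$. These functions separate the points of $\Sigma$ by Step 1, so their span is dense by the Stone--Weierstrass theorem. This proves \eqref{leftmult}. Taking $G=f\otimes1$, we get
\[
\alpha_y(g)\,\alpha_x(f)=J\big((f\otimes1)(g\circ\theta)\big)=\alpha_x(f)\,J(g\circ\theta)=\alpha_x(f)\,\alpha_y(g).
\]

Letting $s\to\ell$ shows that the ranges of $\alpha_{\gamma(0)}$ and $\alpha_{\gamma(\ell)}$ commute. Any two distinct points are joined by a minimizing geodesic and the action is faithful, so $C_r(\G)$ is commutative. Thus $\G$ is a compact group acting faithfully on $X$. Each of its elements is $1$-Lipschitz and has a $1$-Lipschitz inverse, so it is an isometry.
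\end{proof}

\begin{rem}
The non-branching hypothesis cannot be dropped. Huang \cite{Hua13} constructed a faithful action of the quantum permutation group $S_n^+$ on $n$ unit intervals glued at an endpoint. For the path metric, with $x$ at height $s$ on the $i$-th interval and $z$ at height $t$ on the $j$-th, we have
\[
\alpha_x(d_z)=|s-t|\,u_{ij}+(s+t)(1-u_{ij}),
\]
so this action is isometric. The hypothesis is not necessary either: \cite{CG} also covers Riemannian manifolds with boundary, where geodesics may branch.
\end{rem}

A compact group acting by uniformly Lipschitz maps preserves a bi-Lipschitz equivalent metric. Corollary \ref{stability} gives only an averaged substitute for quantum groups, and we do not know whether the full statement holds.

\begin{ques}
Under the hypothesis of Corollary \ref{stability}, is the action isometric for some metric that is bi-Lipschitz equivalent to $d$?
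\end{ques}

\end{document}
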